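# A short proof of the generalized Harnack inequality for $\mathcal Lu=f(u)$ with unbounded coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the generalized Harnack inequality of Julin and of Sirakov and Sobral. It uses one test-function computation, the Poincaré inequality and the local maximum principle for linear equations. An elementary recursion for the distance to a sublevel set replaces the differential inequalities for volumes of level sets used in earlier proofs. The same argument gives the Vázquez strong maximum principle and a Keller–Osserman theorem.

## 1. Introduction

Let $n\ge2$ and
$$\mathcal Lu=\operatorname{div}(A\,Du+b_1u)+b_2\cdot Du+cu. \tag{1}$$
The matrix $A(x)$ is measurable, with $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$, where $0<\lambda\le\Lambda$. We assume $b_1,b_2\in L^q(B_2)$ and $c\in L^{q/2}(B_2)$ for some $q>n$. The *data* are $n,q,\lambda,\Lambda$ and the norms of $b_1,b_2,c$ in these spaces. Throughout, $f:[0,\infty)\to[0,\infty)$ is nondecreasing and $F(t)=\int_0^tf$.

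**Theorem 1.** *Let $u\in H^1_{\rm loc}(B_2)$ be a nonnegative weak solution of $\mathcal Lu=f(u)$. Then*
$$\int_{\inf_{B_1}u}^{\sup_{B_1}u}\frac{dt}{\sqrt{F(t)}+t}\le C,$$
*where $C$ depends only on the data. In particular, $C$ is independent of $u$ and $f$.*

**Previous work.** Julin [J] proved this for $b_1=b_2=0$, $c=0$. The general case, for continuous $f$, is the main theorem of Sirakov and Sobral [SSob, Theorem 2].

Both proofs rest on differential inequalities for $|\{u<t\}|$ and $|\{u\ge t\}|$. These are obtained through smooth approximation, Sard's lemma, estimates on level surfaces, the relative isoperimetric inequality and a Besicovitch covering. The proof in [SSob] then uses two De Giorgi iterations, the local maximum principle, a reduction to small coefficients and a Harnack chain. The recent extension of Julin's theorem to Carnot groups by Gutiérrez and Mohammed [GM] follows the same level-set scheme. I know of no earlier proof that avoids it.

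**What is new.** The contribution is the proof in Sections 2 and 3. Of the tools just listed it keeps only the linear local maximum principle. It does not use the classical or weak Harnack inequality, or the continuity of $u$ or $f$.

The idea is to follow a number $d_k$ such that every point lies within distance $d_k$ of $\{u\le K^km\}$, where $m$ is close to $\inf_{B_1}u$. From one level to the next, $d_k$ decreases by an explicit amount. Near that level, $u$ must double within a fixed multiple of the same amount. These distances telescope, so $u$ would blow up if it reached a level at which $d_k$ is small. The resulting lower bound on $d_k$ gives the theorem.

Section 4, which is not needed for Theorem 1, treats the other two theorems of [SSob].

**Credit.** The length scale $\sqrt{t/f(t)}$, in the form $t/\sqrt{F(t)}$, and the summation of doubling distances come from [J]. Our recursion is a metric counterpart of Julin's differential inequality. Logarithmic test functions go back to Moser [M], and truncations like ours to Kruzhkov. Proving a Harnack inequality through a sequence of points along which $u$ blows up is the method of Landis and of Krylov and Safonov [KS].

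### Conventions and the quoted estimate

A nonnegative $u\in H^1_{\rm loc}$ with $f(u)\in L^1_{\rm loc}$ is a *subsolution* if
$$\int(A\,Du+b_1u)\cdot D\psi-(b_2\cdot Du+cu)\psi+f(u)\psi\le0$$
for all bounded, compactly supported $\psi\ge0$ in $H^1$. It is a *supersolution* if the reverse inequality holds, and a *solution* if both hold.

We write $(w)_B$ for the mean of $w$ over a ball $B$, and $jB$ for the concentric ball with $j$ times the radius. We use the representative $u(x)=\limsup_{r\to0}(u)_{B_r(x)}$, so that pointwise and essential bounds agree on open sets. The letter $C$ denotes constants depending only on the data.

We quote one result about elliptic equations.

**Local maximum principle.** *Let $\mathcal L'$ be an operator of the form (1) on a ball $B$ of radius $r$, whose lower-order coefficients satisfy*
$$r^{1-n/q}\big(\|b_1'\|_{L^q(B)}+\|b_2'\|_{L^q(B)}\big)+r^{2-2n/q}\|c'\|_{L^{q/2}(B)}\le\nu .$$
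*If $0\le w\in H^1(B)$ and $\mathcal L'w\ge0$ in $B$, then*
$$\sup_{\frac12B}w\le C(n,q,\lambda,\Lambda,\nu)\,(w)_B. \tag{2}$$

See Trudinger [T], or rescale the second part of [SSou, Theorem A]. Since $f\ge0$, estimate (2) applies to our subsolutions, which are therefore locally bounded.

## 2. Density estimates

Put $U=B_{3/2}$ and
$$\Theta(B,t)=\frac{|B\cap\{u>t\}|}{|B|}.$$

**Lemma 2.** *There is $C_0\ge1$, depending only on the data, such that the following holds for all $t>0$ and all balls $B=B_r(x)$ with $x\in U$ and $r\le1/8$.*

*(a) If $u$ is a subsolution in $B_2$ and $u\le M$ on $3B$, where $M>0$, then*
$$u(x)\le C_0\big(t+M\,\Theta(B,t)\big),\qquad r^2\,t f(t)\,\Theta(B,t)\le C_0M^2 .$$

*(b) If $u$ is a supersolution in $B_2$, $K\ge4$, $\inf_Bu\le t$ and $r^2f(Kt)\le t$, then*
$$\Theta(B,Kt)\le C_0/\log K .$$

*Proof.* The first inequality in (a) follows from (2), because $(u)_B\le t+M\Theta(B,t)$. The other two inequalities come from a single computation.

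Let $G$ be $C^1$ and piecewise $C^2$, with $G'$ and $G''$ bounded and
$$G'(s)^2\le G''(s),\qquad s^2G''(s)\le1 \tag{3}$$
on the range of $u$ in $3B$. Suppose that $G'\ge0$ in case (a) and $G'\le0$ in case (b). Set $w=G(u)$ and $\beta=uG'(u)b_1$. Testing with $|G'(u)|\varphi$, where $0\le\varphi\in C_c^\infty(3B)$, gives in both cases
$$\int(A\,Dw+\beta)\cdot D\varphi+\int\big(Q+G'(u)f(u)\big)\varphi\le0,$$
where
$$Q=G''(u)(A\,Du+b_1u)\cdot Du-G'(u)(b_2\cdot Du+cu).$$
Let $P=\sqrt{G''(u)}\,|Du|$. By (3), $|Dw|\le P$ and $u|G'(u)|\le u\sqrt{G''(u)}\le1$. Hence $|\beta|\le|b_1|$ and
$$Q\ge\lambda P^2-(|b_1|+|b_2|)P-|c|\ge\tfrac\lambda2|Dw|^2-V,\qquad V:=\frac{(|b_1|+|b_2|)^2}{2\lambda}+|c|.$$
Here $\|V\|_{L^{q/2}(B_2)}\le C$. We have shown
$$\int(A\,Dw+\beta)\cdot D\varphi+\int\Big(\tfrac\lambda2|Dw|^2+G'(u)f(u)\Big)\varphi\le\int V\varphi. \tag{4}$$
Take $\varphi=\eta^2$, where $\eta\in C_c^\infty(3B)$, $0\le\eta\le1$, $\eta=1$ on $2B$ and $|D\eta|\le2/r$. Young's inequality, Hölder's inequality and $q>n$ give
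$$\int\Big(\tfrac\lambda4|Dw|^2+G'(u)f(u)\Big)\eta^2\le C\int_{3B}(r^{-2}+V)\le Cr^{n-2}. \tag{5}$$

*Case (a).* The function $G(s)=s^2/(2M^2)$ satisfies (3) on $[0,M]$. So (5) gives $\int_Buf(u)\le CM^2r^{n-2}$. The left side is at least $tf(t)\Theta(B,t)|B|$, which proves (a).

*Case (b).* Take
$$G(s)=\zeta-\log\zeta,\qquad \zeta=\min\Big\{1,\frac{s+t}{Kt}\Big\}.$$
For $s+t\ge Kt$ we have $G=1$. For $s+t<Kt$ we have
$$G'(s)=\frac1{Kt}-\frac1{s+t}\in\Big[-\frac1{s+t},\,0\Big],\qquad G''(s)=\frac1{(s+t)^2}.$$
Thus (3) holds, $w\ge1$, and $G'(u)f(u)\ge-f(Kt)/t\ge-r^{-2}$.

By (4) and $w\ge 1$,
$$\operatorname{div}\big(A\,Dw+(\beta/w)\,w\big)+(V+r^{-2})\,w\ge0\quad\text{in }2B.$$
So (2) applies on $2B$, with $\nu$ depending only on the data. Since $\inf_Bu\le t$,
$$\tfrac12\log K\le\log(K/2)\le G(t)\le\sup_Bw\le C\,(w)_{2B}.$$
On the other hand, (5) gives $\int_{2B}|Dw|^2\le Cr^{n-2}$. By the Poincaré inequality, the mean of $|w-(w)_{2B}|$ over $2B$ is at most $C$. Since $w=1$ on $\{u>Kt\}$, it follows that $\Theta(B,Kt)\big((w)_{2B}-1\big)\le C$. Therefore
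$$\Theta(B,Kt)\log K\le C\,\Theta(B,Kt)\,(w)_{2B}\le C.\qquad\blacksquare$$

## 3. Proof of Theorem 1

Let $\theta=4^{-n}/C_0$ and $K=\exp(2C_0/\theta)$. Then
$$C_0/\log K<\theta,\qquad K>K\theta>4C_0 .$$
Fix $m>\inf_{B_1}u$. Starting from $d_0=3$, define for $k\ge0$
$$t_k=K^km,\qquad \rho_k=\sqrt{\frac{t_k}{f(t_{k+1})}}\in(0,\infty],\qquad r_k=\min\{d_k,\rho_k,\tfrac18\},\qquad d_{k+1}=d_k-\frac{r_k}2 .$$
The $d_k$ are positive and decreasing, and by telescoping
$$\sum_{k\ge N}r_k\le2d_N\qquad(N\ge0). \tag{6}$$
Since $r_k\le\rho_k$, Lemma 2(b) gives
$$z\in U,\quad\inf_{B_{r_k}(z)}u\le t_k\quad\Longrightarrow\quad\Theta\big(B_{r_k}(z),t_{k+1}\big)<\theta. \tag{7}$$

**Step 1.** *For every $x\in U$ and $k\ge0$ there is $y\in U$ with $|y-x|<d_k$ and $u(y)\le t_k$.*

For $k=0$ this holds by the choice of $m$. Suppose $y$ works for $k$. Move from $y$ towards $x$, to the point $z=y+\frac{r_k}{d_k}(x-y)\in U$. Then $|z-y|<r_k$ and $|z-x|\le d_k-r_k$. In particular, (7) applies at $z$.

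The set $z+\frac{r_k}6(U-z)$ is a ball of radius $r_k/4$ contained in $U\cap B_{r_k/2}(z)$. It fills a fraction $4^{-n}\ge\theta$ of $B_{r_k}(z)$, so by (7) it contains a point $y'$ with $u(y')\le t_{k+1}$. Finally, $|y'-x|<r_k/2+d_k-r_k=d_{k+1}$.

**Step 2.** *Let $x\in U$, $t_{k+2}\le u(x)<t_{k+3}$ and $K^3r_k\le1/8$. Then there is $x'$ with $|x'-x|<3K^3r_k$ and $u(x')>2u(x)$.*

Suppose not. Then Lemma 2(a) applies with $M=2u(x)$ and $t=t_{k+1}$ for every $r\le K^3r_k$. Since $C_0t_{k+1}\le u(x)/2$, its first inequality gives
$$\Theta\big(B_r(x),t_{k+1}\big)\ge\frac1{4C_0}\ge\theta\qquad(0<r\le K^3r_k). \tag{8}$$
As $r_k<1/8$, there are two cases.

- If $r_k=d_k$, then Step 1 and (7) contradict (8) with $r=r_k$.
- If $r_k=\rho_k$, use (8) and the second inequality of Lemma 2(a) with $r=K^3\rho_k$. This gives
$$K^6t_kt_{k+1}\theta\le4C_0t_{k+3}^2=4C_0K^5t_kt_{k+1},$$
which contradicts $K\theta>4C_0$.

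**Step 3.** *If $N\ge0$ and $u(x_0)\ge t_{N+2}$ for some $x_0\in B_1$, then $d_N\ge1/(12K^4)$.*

Otherwise (6) gives
$$\sum_{k\ge N}r_k<\frac1{6K^4}, \tag{9}$$
and in particular $K^3r_k\le1/8$ for all $k\ge N$. Starting at $x_0$, apply Step 2 repeatedly, as long as the points stay in $U$. This produces $x_1,x_2,\dots$ with $u(x_{j+1})>2u(x_j)$.

Each interval $[t_{k+2},t_{k+3})$ contains at most $1+\log_2K\le K$ of the values $u(x_j)$. So at every stage the total distance travelled is at most
$$\sum_{k\ge N}K\cdot3K^3r_k<\tfrac12 .$$
Hence the points never leave $U$, and $u(x_j)\to\infty$. This is impossible, because $u$ is bounded on $U$.

**Step 4.** *Conclusion.*

For $t\ge t_{k+2}$ we have $F(t)\ge(t_{k+2}-t_{k+1})f(t_{k+1})\ge(t_k/\rho_k)^2$. Therefore
$$\int_{t_{k+2}}^{t_{k+3}}\frac{dt}{\sqrt{F(t)}+t}\le K^3\min\{1,\rho_k\}.$$
For $k\le N$ we have $d_N\le d_k\le3$, so $r_k\ge\frac{d_N}{24}\min\{1,\rho_k\}$. Summing over $0\le k\le N$ and using $\sum r_k\le6$, we obtain
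$$d_N\int_{t_2}^{t_{N+3}}\frac{dt}{\sqrt{F(t)}+t}\le144K^3. \tag{10}$$
The integral from $m$ to $t_2$ is at most $2\log K$. If $\sup_{B_1}u>t_2$, choose $N\ge0$ with $t_{N+2}<\sup_{B_1}u\le t_{N+3}$ and combine Step 3 with (10). In either case,
$$\int_m^{\max\{m,\,\sup_{B_1}u\}}\frac{dt}{\sqrt{F(t)}+t}\le2\log K+1728K^7 .$$
Letting $m\downarrow\inf_{B_1}u$ proves Theorem 1. $\blacksquare$

## 4. Two consequences of the argument

### The strong maximum principle

Step 1 uses only that $u$ is a supersolution, and (10) does not use the equation at all. This gives [SSob, Theorem 3] directly, without constructing an auxiliary solution. That theorem extends Vázquez's principle [V] and answers a question of [SSou] for operators in divergence form.

**Corollary 3.** *Let $\Omega$ be a domain, $b_1,b_2\in L^q_{\rm loc}(\Omega)$ and $c\in L^{q/2}_{\rm loc}(\Omega)$. Assume $\int_0^1dt/(\sqrt{F(t)}+t)=\infty$. Then every nonnegative supersolution in $\Omega$ is either identically zero or locally bounded below by positive constants.*

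*Proof.* First consider a supersolution in the setting of Section 3, with $\inf_{B_1}u=0$. Fix $t>0$. For each $N$, run the recursion with $m=K^{-N}t$, so that $t_N=t$. The integral in (10) tends to infinity with $N$, so the corresponding numbers $d_N$ tend to zero. By Step 1, $\{u\le t\}$ is dense in $U$.

Lemma 2(b) now gives $\Theta(B,Kt)<\theta<1$ for all small balls $B$ centred in $U$. By the Lebesgue density theorem, $u\le Kt$ in $U$. Since $t$ is arbitrary, $u=0$ in $U$.

In general, let $Z$ be the set of $x\in\Omega$ such that $\inf_{B_r(x)}u=0$ for all small $r$. This set is relatively closed. Rescaling multiplies $f$ by a constant and preserves the hypothesis, so $u$ vanishes near each point of $Z$. Thus $Z$ is also open, and it is either empty or all of $\Omega$. $\blacksquare$

### The Keller–Osserman theorem

In the October 2025 version of [SSob], Theorem 1 asserts that, for coefficients in uniformly local Lebesgue spaces, a nontrivial nonnegative entire subsolution can exist only if $\int_1^\infty F^{-1/2}=\infty$. This needs an additional hypothesis.

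Indeed, let $\mu$ be the first Dirichlet eigenvalue of $-\Delta$ in $B_1$. Let $u$ be the positive eigenfunction with maximum $1$, extended by zero. Then $u\in H^1(\mathbb R^n)$ is continuous and
$$\Delta u+(\mu+1)u\ge u\ge u^3\quad\text{in }\mathbb R^n,$$
although the integral converges for $f(t)=t^3$. The following version of the theorem of Keller [K] and Osserman [O] does hold.

**Corollary 4.** *Suppose the norms of $b_1,b_2$ in $L^q(B_2(x))$ and of $c$ in $L^{q/2}(B_2(x))$ are bounded uniformly in $x\in\mathbb R^n$, and that $\int^\infty F^{-1/2}<\infty$. Then every nonnegative subsolution $u$ in $\mathbb R^n$ is bounded by a constant depending only on $f$ and the data. If moreover $\operatorname{div}b_1+c\le0$ in distributions and $f>0$ on $(0,\infty)$, then $u\equiv0$.*

*Proof.* Define $t_k$ and $\rho_k$ with $m=1$. On $[t_k,t_{k+1}]$ we have $F\le K(t_k/\rho_k)^2$, so $\rho_k\le\int_{t_k}^{t_{k+1}}F^{-1/2}$. Hence, for some $N$, (9) holds with $\rho_k$ in place of $r_k$.

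With this replacement only the second case of Step 2 occurs, and that case uses only Lemma 2(a). The argument of Step 3 therefore gives $u<t_{N+2}$ in $B_1$. By translation, the same bound holds in $\mathbb R^n$.

For the last assertion, suppose $S=\sup u>0$. Let $0<\varepsilon<S/2$ and $v=(u-S+\varepsilon)^+$. The sign condition gives $\mathcal L(u-S+\varepsilon)\ge f(u)$. Test this with $\varphi\min\{v/\tau,1\}$, where $0\le\varphi\in C_c^\infty$, and let $\tau\downarrow0$. The term from differentiating the second factor is at least $-\int_{\{0<v<\tau\}}\varphi|b_1||Dv|$, which tends to zero. We obtain
$$\mathcal Lv\ge f(S/2)\mathbf 1_{\{v>0\}}.$$
The right side is a nondecreasing function of $v$, so Lemma 2(a) applies to $v$. Use it at a point where $v>\varepsilon/2$, with $r=1/8$, $M=\varepsilon$ and $t=\varepsilon/(4C_0)$. The first inequality gives $\Theta\ge1/(4C_0)$. The second then gives $f(S/2)\le C\varepsilon$, which is false for small $\varepsilon$. $\blacksquare$
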